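\documentclass[12pt]{article}
\usepackage[UKenglish]{babel}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,tikz}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}
\DeclareMathOperator{\dist}{dist}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathcal{G}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{claim}{Claim}
\title{\bf Additive quasi-isometries, planar graphs, and treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nguyen, Scott, and Seymour conjectured that a graph quasi-isometric to a member of a class closed under contraction and subdivision is quasi-isometric to a member of that class with additive distortion only. We disprove this for planar graphs, answering a question of Georgakopoulos, and for graphs of treewidth at most $k$, for every $k\geq130$. On the other hand, we prove that multiplicative distortion can be removed for graphs of bounded treewidth if the treewidth is allowed to grow. This confirms a second conjecture of the same authors in a stronger form. Consequently, multiplicative distortion can be removed by passing from a minor-closed class to some proper minor-closed class exactly when the first class has bounded treewidth.
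\end{abstract}

\section{Introduction}

Let $G$ and $H$ be connected graphs, possibly with edge weights. A map $\phi\colon V(G)\to V(H)$ is an \emph{$(L,C)$-quasi-isometry} if
\[
L^{-1}\dist_G(x,y)-C\leq \dist_H(\phi(x),\phi(y))\leq L\dist_G(x,y)+C
\]
for all $x,y\in V(G)$, and every vertex of $H$ is within distance $C$ of the image of $\phi$. In that case $G$ is \emph{$(L,C)$-quasi-isometric} to $H$. Coarse graph theory uses such maps to compare complicated graphs with simple ones. The comparison is most precise when $L=1$, since the error then does not grow with the distance.

Chepoi et al.~\cite{CDNRV} and Kerr~\cite{Kerr} showed that a graph quasi-isometric to a tree is quasi-isometric to a tree with $L=1$. Nguyen, Scott, and Seymour~\cite{NSS} showed that when $H$ has bounded pathwidth, one can reach $L=1$ just by weighting the edges of $H$. Davies, Hatzel, and Hickingbotham proved that weighting does not suffice in general.

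\begin{thm}[\cite{DHH}]\label{thm:DHH}
For all $C\in\NN$ and $\epsilon>0$, there are graphs $G$ and $H$ such that $G$ is $(1+\epsilon,1)$-quasi-isometric to $H$, but is not $(1,C)$-quasi-isometric to any edge-weighting of $H$.
\end{thm}

Their graph $H$ is built from a graph of large girth and chromatic number, so it has large complete minors. Moreover, the theorem only excludes weightings of this one graph. It therefore leaves open the following conjecture, with which~\cite{DHH} ends.

\begin{conj}[\cite{NSS}]\label{conj:class}
Let $\GG$ be a class of connected graphs closed under contracting and subdividing edges. For all $L,C$ there is $C'$ such that every graph $(L,C)$-quasi-isometric to a member of $\GG$ is $(1,C')$-quasi-isometric to a member of $\GG$.
\end{conj}

The planar case is a question of Georgakopoulos (see~\cite{NSS,GV}). Besides trees, the conjecture is known for outerplanar graphs~\cite{NSS} and for cacti, by Papasoglu and Swenson~\cite{PS}. Chakraborty and Vax\`es~\cite{CV} obtained additive quasi-isometries to $K_{2,t}$-minor-free graphs for all graphs excluding $K_{2,t}$ as a fat minor. Nguyen, Scott, and Seymour asked whether Conjecture~\ref{conj:class} holds for treewidth at most $k$, and whether weighting suffices for planar graphs or for graphs of bounded treewidth. They also proposed a weaker statement.

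\begin{conj}[\cite{NSS}]\label{conj:tw}
For all $L,C$ there are $C',k$ such that every graph $(L,C)$-quasi-isometric to a graph of treewidth at most $2$ is $(1,C')$-quasi-isometric to a graph of treewidth at most $k$.
\end{conj}

We disprove Conjecture~\ref{conj:class} and prove Conjecture~\ref{conj:tw}. Our main result strengthens Theorem~\ref{thm:DHH} in two ways: $H$ is planar, and the target may be any weighted graph that excludes a given minor.

\begin{thm}\label{thm:planar}
For all $t,C\in\NN$ and $\epsilon>0$, there is a finite graph $G$ that is $(1+\epsilon,1)$-quasi-isometric to a connected planar graph, but is not $(1,C)$-quasi-isometric to any weighted $K_t$-minor-free graph.
\end{thm}

Thus Conjecture~\ref{conj:class} fails for the connected members of every proper minor-closed class that contains the planar graphs and is closed under subdivision. It also fails for treewidth, since graphs of treewidth at most $k$ have no $K_{k+2}$ minor.

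\begin{thm}\label{thm:twneg}
For all $k\geq130$, $C\in\NN$ and $\epsilon>0$, there is a finite graph $G$ that is $(1+\epsilon,1)$-quasi-isometric to a connected graph of treewidth at most $k$, but is not $(1,C)$-quasi-isometric to any weighted $K_{k+2}$-minor-free graph.
\end{thm}

In particular, the weighting theorem of~\cite{NSS} does not extend from pathwidth to treewidth. However, a bounded increase in treewidth is always enough, and the increase does not depend on $L$ or $C$.

\begin{thm}\label{thm:twpos}
There is a function $f$ such that, for all $k,L,C\in\NN$, every connected graph that is $(L,C)$-quasi-isometric to a graph of treewidth at most $k$ is $(1,f(k)L(L+C))$-quasi-isometric to an unweighted graph of treewidth at most $f(k)$.
\end{thm}

A minor-closed class of unbounded treewidth contains all finite planar graphs~\cite{RS}. So Theorems~\ref{thm:planar} and~\ref{thm:twpos} give a dichotomy.

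\begin{cor}\label{cor:dichotomy}
A minor-closed class $\GG$ of finite graphs has bounded treewidth if and only if, for all $L,C$, there are $t,C'$ such that every connected graph $(L,C)$-quasi-isometric to a member of $\GG$ is $(1,C')$-quasi-isometric to a $K_t$-minor-free graph.
\end{cor}

As in~\cite{DHH}, our counterexamples arise by splitting vertices into edges, which makes some turns more expensive than others. In place of chromatic number, we use two families of unique shortest paths that cover the same edges equally often. Such pairs of families are the obstructions in Bodwin's study of shortest path systems~\cite{Bodwin}, although there the two families have the same ends. One of our families goes straight through every split vertex, and the other turns at every one. If the straight paths still meet in the target, then they can be uncrossed, and the turns become too cheap. If they do not meet, then we find a large minor. The planar example is a planarised butterfly network.

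The proof of Theorem~\ref{thm:twpos} replaces each vertex by boundedly many copies, arranged in forests along which errors do not accumulate. It borrows the use of distance from a root from~\cite{CDNRV,Kerr}, and the induction by deleting geodesics from~\cite{NSS}. Its hierarchical decompositions are inspired by Colcombet's factorisation theorem for trees~\cite{Colcombet} and by the bounded-congestion path systems of Boja\'nczyk and Pilipczuk~\cite{BP}. No result from these papers is needed.

\subsection{Preliminaries}

Graphs are simple, and are unweighted unless stated otherwise. Edge weights are non-negative reals. We assume that distances are attained by paths, which is automatic for finite graphs and for integer weights. Target graphs may be infinite, as may all graphs in Section~\ref{sec:pos}.

In a rooted tree, every vertex is its own ancestor and descendant. A \emph{tree-partition} of a graph $H$ is a partition $(B_t:t\in V(T))$ of $V(H)$ into possibly empty parts, indexed by a rooted tree $T$, such that every edge lies within a part or joins parts at adjacent nodes. Its \emph{width} is the largest size of a part. A graph with a tree-partition of width $k$ has treewidth less than $2k$.

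\section{Proofs of Theorems~\ref{thm:planar} and~\ref{thm:twneg}}

\subsection{Switching networks}

Let $N$ be a finite connected graph with positive integer weights $w$. Consider a subgraph $D$ with an acyclic orientation in which every source has exactly one out-edge. Suppose that every vertex other than a sink has a \emph{rule}, which is a map from its in-edges to its out-edges. Suppose also that some vertices are designated as \emph{switches}. A switch has two in-edges, two out-edges and no other edges in $N$, and its rule is a bijection.

Each source starts two directed paths, called \emph{lanes}, that end at sinks. The \emph{straight lane} obeys the rule at every vertex. The \emph{twisted lane} disobeys the rule at every switch and obeys it elsewhere. We call $D$ a \emph{switching network of depth $n$} if:
\begin{enumerate}[(N1),nosep]
\item every lane is the unique shortest path in $N$ between its ends;
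\item the two in-edges of each switch lie on equally many straight lanes; and
\item every straight lane contains exactly $n$ switches.
\end{enumerate}

Let $P_1,P_2$ be straight lanes that enter a switch $v$ by different edges. They also leave by different edges, so by (N1) they have no other common vertex. To \emph{uncouple} $D$ is to choose such $v,P_1,P_2$, delete $v$, and identify $V(P_i)\setminus\{v\}$ to a single vertex for each $i\in\{1,2\}$.

\begin{lem}\label{lem:switch}
Let $C\in\NN$ and $\epsilon>0$, and let $D_1,\dots,D_q$ be vertex-disjoint switching networks in $N$ of depth $n>2C$. Then there is a finite graph $G$, which is $(1+\epsilon,1)$-quasi-isometric to a subdivision of $N$, with the following property. If $G$ is $(1,C)$-quasi-isometric to a weighted graph $J$, then some graph obtained from $N$ by uncoupling each of $D_1,\dots,D_q$ is a minor of $J$.
\end{lem}

\begin{proof}
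Let $M\geq1/\epsilon$ be a large integer. In this proof, \emph{bounded} means bounded independently of $M$. Obtain $H$ from $N$ by replacing each edge $e$ by a path with $Mw(e)$ edges. Obtain $G$ from $H$ by splitting every switch into two vertices joined by a \emph{new} edge. Each of the two vertices receives one in-edge, together with the out-edge that the rule assigns to it.

A path of length $p$ in $H$ contains at most $p/M+1$ switches. So contracting the new edges is a $(1+\epsilon,1)$-quasi-isometry from $G$ to $H$. Every lane $P$ lifts to a path $\widetilde P$ in $G$. The lift of a straight lane has no new edges, and the lift of a twisted lane has one for each of its switches.

\begin{claim}\label{cl:track}
Let $P$ be a lane from $x$ to $y$. Then $\widetilde P$ is a shortest path in $G$. Every vertex $z$ with $\dist_G(x,z)+\dist_G(z,y)\leq\dist_G(x,y)+5C$ is at bounded distance from $\widetilde P$.
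\end{claim}
\begin{proof}
Let $s$ be the number of switches, and take $M>s+5C$. An $(x,y)$-walk in $G$ of length at most $|E(\widetilde P)|+5C$ has length at most $Mw(P)+s+5C$. By (N1), every $(x,y)$-path in $H$ other than the subdivision of $P$ has length at least $Mw(P)+M$. So the walk uses all $Mw(P)$ old edges of $\widetilde P$, and at most $s+5C$ further edges. This proves the second assertion. It also shows that a shortest $(x,y)$-path contains both ends of every new edge of $\widetilde P$, and hence contains that edge.
\end{proof}

Let $\phi$ be a $(1,C)$-quasi-isometry from $G$ to $J$. For each straight lane $P$, from $x$ to $y$ say, choose a shortest $(\phi(x),\phi(y))$-path $P'$ in $J$. Every vertex of $P'$ is within $C$ of some $\phi(z)$, and this $z$ satisfies the inequality in Claim~\ref{cl:track}. So $P'$ stays at bounded distance from $\phi(V(\widetilde P))$.

\begin{claim}\label{cl:disjoint}
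Each $D_i$ has straight lanes $P_1,P_2$ that enter some switch by different edges and for which $P_1'$ and $P_2'$ are disjoint.
\end{claim}
\begin{proof}
Suppose not, and let $D_i$ have $m$ sources. At each switch, use (N2) to pair the straight lanes on one in-edge with those on the other. Cut every straight lane at its switches. Reassemble the pieces so that a path arriving at a switch continues along the partner lane. Since $D_i$ is acyclic, this produces $m$ paths that use each piece once. These paths are the twisted lanes. So the twisted lanes have the same total weight as the straight lanes, and they make $nm$ visits to switches. Write $\dist_G(P)$ for the distance between the ends of a lane $P$, and $\dist_J(P)$ for the distance between their images. By Claim~\ref{cl:track},
\begin{equation}\label{eq:G}
\sum_{Q\text{ twisted}}\dist_G(Q)=nm+\sum_{P\text{ straight}}\dist_G(P).
\end{equation}

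For each pair $P_1,P_2$ at a switch $v$, choose a common vertex of $P_1'$ and $P_2'$. Since $P_1$ and $P_2$ meet only in $v$, and $M$ is large, this vertex is at bounded distance from the images of the two copies of $v$. The switches on a straight lane $P$ are at least $M$ apart, and $\widetilde P$ and $P'$ are shortest paths. So the chosen vertices occur along $P'$ in the same order as the switches along $P$. We may therefore cut and reassemble the paths $P'$ in the same way as before. This gives walks in $J$ between the images of the ends of the twisted lanes, and so
\[
\sum_{Q\text{ twisted}}\dist_J(Q)\leq\sum_{P\text{ straight}}\dist_J(P).
\]
Comparing with \eqref{eq:G} gives $nm\leq2Cm$, a contradiction.
\end{proof}

In each $D_i$, choose a switch and two lanes as in Claim~\ref{cl:disjoint}. We show that the corresponding uncoupled graph is a minor of $J$. For a connected subgraph $A$ of $G$, let $A^\phi$ consist of $\phi(V(A))$ and a shortest $(\phi(x),\phi(y))$-path for each edge $xy$ of $A$. Then $A^\phi$ is connected and stays within $C+1$ of $\phi(V(A))$.

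Let $R$ be large compared with the bounded quantities above, and let $M$ be large compared with $R$. For each vertex $u$ of $N$ other than a chosen switch, let $A_u$ be the ball of radius $R$ in $G$ around the one or two copies of $u$. For each edge $e$ of $N$ not incident with a chosen switch, let $A_e$ be the path of $G$ representing $e$, with $R$ edges removed from each end.

If $u$ is an end of $e$, then $A_u$ meets $A_e$. Any other two of these subgraphs are at distance at least $R$, so the corresponding subgraphs of $J$ are disjoint. Similarly, if a vertex or edge $a$ is not on a chosen lane $P$, then $A_a^\phi$ is disjoint from $P'$. The paths $P'$ of the chosen lanes are pairwise disjoint: within one network this is Claim~\ref{cl:disjoint}, and lanes in different networks are at least $M$ apart in $G$.

A vertex $u$ on no chosen lane receives the branch set $A_u^\phi$. A chosen lane $P$ with chosen switch $v$ receives the union of $P'$ and all $A_a^\phi$, where $a$ is a vertex or edge of $P-v$. This union is connected, because each component of $P-v$ contains an end of $P$. The branch sets are pairwise disjoint. For each remaining edge $e$, the subgraph $A_e^\phi$ meets the branch sets of its ends and no others, and these subgraphs are pairwise disjoint. This gives the required minor.
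\end{proof}

\subsection{Planar graphs}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
We construct switching networks $B_n$ of depth $n$. Each is drawn without crossings in a disc, with sources $x_1,\dots,x_{2^n}$ in order down the left side and sinks $y_1,\dots,y_{2^n}$ in order down the right side. Let $B_0$ be a single edge of weight $1$.

For $n\geq1$, let $m=2^{n-1}$, and let $\Lambda$ be an integer exceeding the total weight of $B_{n-1}$. Take the part of the square grid on the points $(i,j)$ with $1\leq j\leq i\leq m$, where $i$ increases to the east and $j$ to the south. Direct its edges east and north, and give them weight $\Lambda$. Add an upper and a lower copy of $B_{n-1}$. For each $i\in\{1,\dots,m\}$, add:
\begin{itemize}[nosep]
\item edges of weight $1$ entering $(i,i)$ from $x_{2i-1}$ to the west and from $x_{2i}$ to the south;
\item an \emph{exit} of weight $m\Lambda$ going north from $(i,1)$ to source $i$ of the upper copy; and
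\item an \emph{exit} of weight $m\Lambda$ going east from $(m,i)$ to source $i$ of the lower copy.
\end{itemize}
The rule at each grid point is to keep the same direction. The switches are the points $(i,i)$ and the switches of the two copies. The sinks of the upper copy come before those of the lower copy. See Figure~\ref{fig:B}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.75,>=stealth]
\foreach \i in {1,...,4}{
  \draw[->] (\i,-\i-.6) -- (\i,0);
  \draw[->] (\i-.6,-\i) -- (5,-\i);
}
\foreach \i in {1,...,4}{
  \foreach \j in {1,...,\i}{\fill (\i,-\j) circle (2pt);}
  \filldraw[fill=white] (\i,-\i) circle (4pt);
}
\draw (.5,0) rectangle (4.5,1);
\node at (2.5,.5) {upper $B_{n-1}$};
\draw (5,-4.5) rectangle (8.5,-.5);
\node at (6.75,-2.5) {lower $B_{n-1}$};
\node[left] at (.4,-1) {$x_1$};
\node[below] at (4,-4.6) {$x_{2m}$};
\end{tikzpicture}
\caption{The construction of $B_n$. The white vertices are switches.}
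\label{fig:B}
\end{figure}

All rules are bijections, so every edge lies on exactly one straight lane. Thus (N2) holds, and (N3) is clear. For (N1), consider a lane $P$ that passes through $(i,i)$ and goes north; the other case is symmetric. Its weight is at most $2m\Lambda$. A path with the same ends uses either one exit or at least three, and in the latter case it is longer than $P$. If its only exit starts at $(i',1)$, then it uses at least $i-1+|i-i'|$ grid edges. So it either follows $P$ through the grid, or spends at least $\Lambda$ more than $P$ there. As $P$ spends less than $\Lambda$ in the upper copy, (N1) follows by induction.

Two straight lanes that meet at a switch join $x_a$ to $y_b$ and $x_{a'}$ to $y_{b'}$, where $a<a'$ and $b>b'$. This is clear for the switch $(i,i)$. For a switch in one of the copies it follows by induction, since straight lanes enter each copy in the order of their sources.

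Now fix $n>2C$, and assume without loss of generality that $t\geq5$. Draw $K_t$ with straight edges and no three edges crossing at a point. Replace a small disc around each crossing by a copy of $B_n$, together with the paths $x_1x_2\dots x_{2^n}$ and $y_1y_2\dots y_{2^n}$. Attach the loose ends of one of the two crossing edges to $x_1$ and $y_{2^n}$, and those of the other to $x_{2^n}$ and $y_1$. Give every edge outside the copies of $B_n$ an integer weight exceeding the total weight of $B_n$. The resulting graph $N$ is connected and planar, and the copies of $B_n$ are switching networks in $N$.

Uncoupling a copy identifies $x_a$ with $y_b$, and $x_{a'}$ with $y_{b'}$, for some $a<a'$ and $b>b'$. The two added paths then contain disjoint paths from $x_1$ to $y_{2^n}$ and from $x_{2^n}$ to $y_1$. So uncoupling all the copies always creates a $K_t$ minor, and Lemma~\ref{lem:switch} completes the proof.
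\end{proof}

\subsection{Graphs of bounded treewidth}

The networks $B_n$ have unbounded treewidth. To keep the treewidth bounded, we let lanes merge and reuse a fixed set of sixteen labels.

\begin{proof}[Proof of Theorem~\ref{thm:twneg}]
A \emph{gate} is an ordered pair $g$ of elements of $\ZZ_4$ that differ by $\pm1$, so there are eight gates. For $a\in g$, let $[a:g]$ be $1$ if $a$ is the first entry of $g$, and $0$ otherwise. For each $c\in\ZZ_4$, define a number $\xi_c(a)$ and a gate $g_c(a)$ for every $a\in\ZZ_4$ as follows:
\[
\begin{array}{c|cccc}
a&c&c+1&c+2&c+3\\\hline
\xi_c(a)&0&0&2&2\\
g_c(a)&(c+1,c)&(c,c+1)&(c+2,c+1)&(c+3,c)
\end{array}
\]
We use two properties of this table:
\begin{enumerate}[(a),nosep]
\item $\xi_c(a)=2[a:g_c(a)]$, and $\xi_c$ vanishes on the entry of $g_c(a)$ other than $a$;
\item for each $a$, the map $c\mapsto g_c(a)$ is a bijection onto the four gates containing $a$.
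\end{enumerate}
A \emph{type} is a pair $(a,b)\in\ZZ_4^2$. It is \emph{even} or \emph{odd} according to the parity of $a+b$.

We construct acyclic digraphs $D_h$, for $h\geq0$, whose vertices and edges \emph{carry} sets of types. The sinks of $D_h$ are $32$ \emph{ports} $p(a,g)$, one for each $a\in\ZZ_4$ and each gate $g$, and $p(a,g)$ carries the two types in $\{a\}\times g$. We also define non-negative integer edge weights $\omega$, and a function $F_\tau$ on the vertices for each type $\tau$, such that:
\begin{enumerate}[(i),nosep]
\item $F_\tau(u)\leq\omega(uv)+F_\tau(v)$ for every edge from $u$ to $v$. Equality holds if the edge carries $\tau$, and the inequality is strict if $u$ carries $\tau$ but the edge does not.
\item At $p(a,g)$, we have $F_{(a,b)}=3^h[b:g]$ for $b\in g$, and $F_\tau=3^{h+1}$ for all other $\tau$.
\end{enumerate}

Let $D_0$ consist of the ports alone. To construct $D_{h+1}$, put $\sigma=3^h$ and take four copies of $D_h$, indexed by $c\in\ZZ_4$. Throughout copy $c$, add $3\sigma\xi_c(a)$ to each $F_{(a,b)}$. This preserves (i). Then add the following vertices, setting $F_\tau=9\sigma$ at each of them for every type $\tau$ that it does not carry.
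\begin{itemize}[nosep]
\item For all gates $g',g$, add a switch $s(g',g)$. It carries each $(a,b)\in g'\times g$, with $F_{(a,b)}=3\sigma[a:g']+\sigma[b:g]$.
\item For each $b\in\ZZ_4$ and each gate $g'$, add a new port $p(b,g')$. It carries each $(a,b)$ with $a\in g'$, with $F_{(a,b)}=3\sigma[a:g']$.
\end{itemize}
Add an edge of weight $3\sigma[a:g_c(a)]$ from each port $p(a,g)$ of copy $c$ to $s(g_c(a),g)$. For each $b\in g$, add an edge of weight $\sigma[b:g]$ from $s(g',g)$ to the new port $p(b,g')$. Each of these edges carries the two types of its port.

We check (i) for the edge from $p(a,g)$ in copy $c$ to $s(g',g)$, where $g'=g_c(a)$. Let $a'$ be the other entry of $g'$. For a type $(a,b)$ with $b\in g$, both sides equal $6\sigma[a:g']+\sigma[b:g]$, by (a). For a type $(a',b)$ with $b\in g$, the left side is $3\sigma$ by (a), and the right side is at least $3\sigma([a:g']+[a':g'])=3\sigma$. For any other type, the left side is at most $9\sigma$ and the right side is at least $9\sigma$.

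For an edge leaving a switch, equality holds by definition for the two types it carries. For any other type, the right side is at least $9\sigma$. The left side is at most $9\sigma$, and it is at most $4\sigma$ if the switch carries the type. So (i) holds. Finally, rename each type $(a,b)$ as $(b,a)$ throughout $D_{h+1}$. This preserves parity and gives (ii).

By (b), the switch $s(g',g)$ has exactly two in-edges, one for each $a\in g'$. Every edge carries one even and one odd type. Each type of a switch is carried by one of its in-edges and one of its out-edges. A port that is not a sink has a single out-edge. Let the rule at each vertex send an in-edge to the out-edge with the same even type. Then a straight lane carries the even type of its source throughout, and a twisted lane carries the odd type of its source throughout.

By induction, each sink of $D_h$ lies on $4^h$ straight lanes, which gives (N2). Fix $n>2C$. Every directed path from a source to a sink of $D_n$ has $2n$ edges and $n$ switches, which gives (N3). Every other path from a source to a sink has more edges. Give each edge $e$ the weight $\omega(e)+\Lambda$, where $\Lambda\geq2$ is an integer exceeding the sum of all values of $\omega$. Then every shortest path from a source to a sink is directed.

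By (i), a lane of type $\tau$ from $x$ to $y$ has $\omega$-weight $F_\tau(x)-F_\tau(y)$. Any other directed $(x,y)$-path leaves the lane at a vertex that carries $\tau$, along an edge that does not. By (i) again, its $\omega$-weight is strictly larger. So (N1) holds in $D_n$.

Subdivide each out-edge of each switch once, dividing its weight into two positive integers, and call the new vertices \emph{relays}. We now extend $D_n$ to a graph $N$. Consider each copy of each $D_{h+1}$ in the construction, where $0\leq h<n$. Let $Z$ initially consist of the $128$ ports of its four copies of $D_h$, and process the $64$ switches of this stage one at a time. Suppose that the current switch $v$ has in-neighbours $p_1,p_2$ and out-neighbours $q_1,q_2$, where the rule sends $p_iv$ to $vq_i$. Put $Y=Z\setminus\{p_1,p_2\}$. Add disjoint sets $X,X'$ of new vertices, each of size at least $2$, with $|X|+|X'|=k-126$. Add edges to make each of
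\[
Y\cup X\cup\{p_1,p_2\},\qquad Y\cup X\cup X',\qquad Y\cup X'\cup\{q_1,q_2\}
\]
a clique. Then replace $Z$ by $Y\cup\{q_1,q_2\}$. Give all added edges an integer weight exceeding the total weight of $D_n$. The resulting graph $N$ is connected, and the subdivided $D_n$ is a switching network in $N$.

The three cliques above, each with $v$ added, form three consecutive bags of size at most $k+1$. After the last switch, $Z$ consists of the $128$ relays. Continue the sequence of bags by introducing the $32$ new ports one at a time, each time discarding the four relays adjacent to that port. Join the last bag of this sequence to the first bag of the enclosing copy of $D_{h+2}$, if there is one. This gives a tree-decomposition of $N$ of width at most $k$.

Finally, uncouple at a switch $v$. The two chosen lanes pass through $p_1,v,q_1$ and $p_2,v,q_2$ respectively. Each lane contains just one of the $128$ ports and one of the $128$ relays of that stage, so both lanes avoid the $k$-clique $Y\cup X\cup X'$. The two vertices created by uncoupling are adjacent to each other and to every vertex of this clique. So uncoupling always creates a $K_{k+2}$, and Lemma~\ref{lem:switch} completes the proof.
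\end{proof}

\section{Proof of Theorem~\ref{thm:twpos}}\label{sec:pos}

\subsection{Costs and graded forests}

Fix an integer $r\geq1$. In this section, \emph{bounded} means bounded by a function of $k$ alone, and $\alpha\lesssim\beta$ means that $\alpha\leq\beta+cr$ for some bounded $c$. Consecutive vertices of a walk may be equal.

A \emph{cost} on a graph $H$ assigns a non-negative integer $\ell(W)$ to every walk $W$. We require that $\ell$ is invariant under reversal, that it vanishes on one-vertex walks, and that
\begin{equation}\label{eq:cost}
\ell(W)+\ell(W')\leq\ell(WW')\leq\ell(W)+\ell(W')+r
\end{equation}
for every concatenation $WW'$. Let $d(u,v)$ be the least cost of a $(u,v)$-walk, or $\infty$ if there is none. A walk attaining $d(u,v)$ is \emph{optimal}. By \eqref{eq:cost}, we have $d(u,v')\leq d(u,v)+d(v,v')+r$, and any $(u,v)$-subwalk of an optimal walk has cost at most $d(u,v)+2r$.

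A \emph{graded forest} over $H$ is a rooted forest $F$ with a map $\pi\colon V(F)\to V(H)$ and \emph{heights} $h\colon V(F)\to\ZZ$. We require that adjacent vertices have equal or adjacent images, and that
\begin{equation}\label{eq:graded}
h(y)-h(x)\gtrsim d(\pi x,\pi y)\qquad\text{whenever $x$ is an ancestor of $y$.}
\end{equation}
We say that $x$ lies \emph{over} $\pi x$, and that $F$ is \emph{thin} if boundedly many vertices lie over each vertex of $H$. A pair $x,y$ as in \eqref{eq:graded} is a \emph{link} between $\pi x$ and $\pi y$, with \emph{rise} $h(y)-h(x)$.

The forest $F$ \emph{covers} a $(u,v)$-walk $W$ if there is a sequence $u=u_0,\dots,u_p=v$, with $p$ bounded, and there are links between consecutive terms whose total rise is $\lesssim\ell(W)$. By \eqref{eq:cost}, a concatenation of boundedly many covered walks is covered. Our aim is the following lemma.

\begin{lem}\label{lem:cover}
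If $H$ has a tree-partition of width at most $k$, then for every cost on $H$ there is a thin graded forest that covers every walk.
\end{lem}

We use three simple constructions.

\emph{Stars.} For each $u\in B_t$, take a root over $u$ at height $0$. Give it a child over $v$, at height $\ell(uv)$, for every neighbour $v$ of $u$ in $B_t$ or in the part at a child of $t$. These stars form a thin graded forest that covers all one-edge walks.

\emph{Tight paths.} Take an optimal $(u,v)$-walk, give each position the cost of the initial segment ending there as its height, and erase loops. This gives a $(u,v)$-path on which $d(x,y)\leq h(y)-h(x)\leq d(x,y)+3r$ whenever $x$ precedes $y$. We call it a \emph{tight path}. It is a graded tree, and it covers every walk with both ends on it.

\emph{Grafting.} Suppose that $F$ satisfies \eqref{eq:graded}, but that its edges need not lie over edges of $H$. Suppose that each $x\in V(F)$ is the root of a graded tree $E_x$. Suppose also that, for each child $y$ of $x$, there is a vertex $z$ of $E_x$ such that $\pi z$ is equal or adjacent to $\pi y$, and
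\begin{equation}\label{eq:graft}
h(y)-h(z)\gtrsim d(\pi z,\pi y).
\end{equation}
Take the disjoint union of the trees $E_x$, and make each such $y$ a child of the corresponding $z$. The result is a graded forest containing all links of $F$. Indeed, a downward path from $E_x$ to another tree $E_{x'}$ splits into a path in $E_x$, an edge $zy$, a path from $y$ to $x'$, and a path in $E_{x'}$. The ends of each of these four parts satisfy \eqref{eq:graded}.

The next lemma turns a graded forest into a weighted graph.

\begin{lem}\label{lem:hub}
Let $F$ be a thin graded forest over $H$. For each $u\in\pi(V(F))$, add a \emph{hub} $\hat u$ over $u$, adjacent to all vertices of $F$ over $u$. The resulting graph $J$ has non-negative integer weights such that:
\begin{enumerate}[(a),nosep]
\item each edge at a hub has weight at most a bounded multiple of $r$;
\item $\dist_J(x,y)\gtrsim d(\pi x,\pi y)$ for all $x,y\in V(J)$; and
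\item $\dist_J(\hat u,\hat v)\lesssim\ell(W)$ for every $(u,v)$-walk $W$ covered by $F$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $h^+(x)$ be the largest height of an ancestor of $x$. By \eqref{eq:graded}, $h\leq h^+\lesssim h$. Give the edge from $x$ to a child $y$ the weight $h^+(y)-h^+(x)\geq0$. Every path in $F$ is the union of two downward paths. So there is a bounded integer $c\geq0$ such that every $(x,y)$-path in $F$ has weight at least $d(\pi x,\pi y)-cr$. Give the edges at hubs weight $(c+1)r$. Then (a) and (c) hold.

A $(\hat u,\hat v)$-path with no other hub has weight at least $d(u,v)+r$. Splitting at hubs, we see that every $(\hat u,\hat v)$-path has weight at least $d(u,v)$. Together with (a), this gives (b).
\end{proof}

\subsection{Chains}

We first prove a version of Lemma~\ref{lem:cover} for walks that move steadily away from the root. Let $T$ be a rooted tree, and let $(V_t:t\in V(T))$ be disjoint sets of size at most $k$. A \emph{chain} is a sequence $v_0,\dots,v_p$ with $v_i\in V_{t_i}$, where each $t_i$ is a child of $t_{i-1}$. Suppose that chains have costs in $\{0,1,\dots,\infty\}$ that satisfy \eqref{eq:cost} and vanish on one-term chains. Let $D(u,v)$ be the least cost of a chain from $u$ to $v$.

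A \emph{layered forest} is a rooted forest with heights and a map $\pi$ to $\bigcup_tV_t$, such that downward paths map to chains and \eqref{eq:graded} holds with $D$ in place of $d$. Thinness, links and covering are defined as before. Stars again give a thin layered forest, which covers all one-step chains of finite cost.

\begin{lem}\label{lem:chain}
There is a thin layered forest that covers every chain of finite cost.
\end{lem}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Mark the root. Working downwards, mark a node $t$ if no chain of finite cost goes from $V_s$ to $V_t$, where $s$ is the nearest marked proper ancestor of $t$. This divides $T$ into subtrees rooted at the marked nodes. A chain of finite cost visits at most one marked node, so it consists of at most two chains within these subtrees and at most one further step. Using stars, we may therefore treat the subtrees separately. A subtree whose root has an empty set is a single node and can be ignored. So assume that every $V_t$ is reached by a chain of finite cost from $V_o$, where $o$ is the root.

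\begin{claim}\label{cl:spine}
There is a thin layered forest $F_0$, with all roots over $V_o$ and with a vertex over every $V_t$, in which every link $x,y$ has rise $\lesssim D(\pi x,\pi y)$.
\end{claim}
\begin{proof}
Let $\mu(v)$ be the least cost of a chain from $V_o$ to $v$, and consider only elements with $\mu(v)<\infty$. A \emph{ray} is a consecutive subchain of a chain that attains some $\mu(v)$. Put $\delta(u,v)=D(u,v)+\mu(u)-\mu(v)$. By \eqref{eq:cost},
\[
\delta(u,v)\geq-r,\qquad \delta(u,v')\leq\delta(u,v)+\delta(v,v')+r,
\]
and $\delta(u,v)\leq r$ if a ray goes from $u$ to $v$. We use $\mu(\pi x)$ as the height of $x$. The bound on rises is then automatic, and \eqref{eq:graded} says that $\delta(\pi x,\pi y)\lesssim0$.

For an ancestor $s$ of $t$, let $\rho(s,t)$ be the maximum number of pairwise disjoint rays from $V_s$ to $V_t$. Shortening the path from $s$ to $t$ at either end cannot decrease $\rho$. Let $S_j(s)$ be the subtree consisting of $s$, its children, and all proper descendants of $s$ whose parent $t'$ satisfies $\rho(s,t')\geq j$. We prove the following for $j=k+1,k,\dots,1$ in turn.
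\begin{quote}
For every $s$ and $u\in V_s$, there is a thin layered tree $F_j(u)$ over the sets of $S_j(s)$, rooted over $u$. It has a vertex over $v$ whenever a ray goes from $u$ to $v\in V_t$ with $t\in S_j(s)$.
\end{quote}
Since $S_1(o)=T$, we can then take $F_0$ to be the union of the trees $F_1(u)$ for $u\in V_o$.

The subtree $S_{k+1}(s)$ consists of $s$ and its children, so for $j=k+1$ the one-step rays from $u$ suffice. Now let $j\leq k$. Call $s$ a \emph{checkpoint}. If $a$ is a checkpoint, then every $b\in S_{j+1}(a)\setminus\{a\}$ with $\rho(a,b)\leq j$ is a checkpoint \emph{following} $a$. Such nodes $b$ are leaves of $S_{j+1}(a)$, and every other node of $S_{j+1}(a)$ has all its children in $S_{j+1}(a)$. So the subtrees $S_{j+1}(a)$, over all checkpoints $a$, partition the edges below $s$.

Start with $F_{j+1}(u)$ and work downwards. Let $b$ be a checkpoint following $a$. For each $v\in V_b$ that is the end of a ray from $u$, fix such a ray and let $y$ be its element in $V_a$. A copy of $F_{j+1}(y)$ is already present, and it has a vertex over $v$. Identify that vertex with the root of a new copy of $F_{j+1}(v)$. Finally, delete everything that does not lie over $S_j(s)$. The resulting tree $F_j(u)$ has the required vertices. It is thin, since at most $k$ copies start at each checkpoint.

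To check \eqref{eq:graded}, take a vertex over $V_t$ with $t\neq s$. Let $s=a_0,\dots,a_p$ be the checkpoints that are proper ancestors of $t$. The path from the root to our vertex passes through $p+1$ copies, rooted over elements $y_i\in V_{a_i}$. For each $i\geq1$, there is a ray $\gamma_i$ from $y_{i-1}$ to $y_i$. Since \eqref{eq:graded} holds within each copy, it suffices to show that $\delta(y_i,y_l)\lesssim0$ for $i<l$. So assume that $p\geq1$.

Since $t\in S_j(s)$, there are disjoint rays $\Gamma_1,\dots,\Gamma_j$ from $V_s$ to $V_{a_p}$. Since $\rho(a_{i-1},a_i)\leq j$, each $\gamma_i$ meets one of them, at an element $z_i$ say. Going through $y_i$ gives $\delta(z_i,z_{i+1})\leq3r$. Also, $\delta(z_i,z_{i'})\leq r$ whenever $i\leq i'$ and both elements lie on the same $\Gamma_m$. To travel from $z_{i+1}$ to $z_l$, jump to the last of $z_{i+1},\dots,z_l$ on the current ray $\Gamma_m$, step to the next term if there is one, and repeat. No ray $\Gamma_m$ is used twice, so there are at most $j$ rounds. Hence $\delta(z_{i+1},z_l)\lesssim0$, and so $\delta(y_i,y_l)\lesssim0$.
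\end{proof}

Regard each component of $F_0$ as a new rooted tree. To a vertex $x$ over $V_t$, assign a copy of $V_t\setminus\{\pi x\}$, and let chains inherit their costs. These sets have size at most $k-1$, so induction gives a thin layered forest for each component. Map these forests back to $\bigcup_tV_t$. They still satisfy \eqref{eq:graded}, since least costs in the new systems are at least $D$. Their union is thin, since $F_0$ has boundedly many vertices over each $V_t$. Add $F_0$ and the stars.

Let $Q$ be a chain of finite cost ending in $V_t$. Choose a vertex of $F_0$ over $V_t$, and let $R$ be the chain formed by the images of its ancestors. If $Q$ avoids $R$, then it is a chain in one of the new systems and is covered. Otherwise, one link of $F_0$ covers the part of $Q$ between its first and last elements on $R$. The rest of $Q$ consists of at most two single steps and at most two chains avoiding $R$. So $Q$ is covered.
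\end{proof}

\subsection{Walks}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
We use induction on $k$, the case $k=0$ being trivial. Let $(B_t:t\in V(T))$ be the tree-partition. Let $H_t$ be the subgraph induced by the parts at the descendants of $t$, and define $d_t\geq d$ using only walks in $H_t$. For each ordered pair of vertices of $B_t$ that are joined in $H_t$, fix a path between them that is tight with respect to $d_t$. Let $X_t\supseteq B_t$ be the set of vertices on these at most $k^2$ paths.

Call the root a \emph{leader}. The \emph{region} of a leader $t$ consists of $t$ and all nodes whose parts meet $X_t$. This is a subtree rooted at $t$. Let $U_t$ be the union of its parts. Each node outside the region whose parent is in the region is also a leader, called a \emph{successor} of $t$. The sets $U_t$ partition $V(H)$. Let $U_t^+$ be the union of $U_t$ and the sets $U_s$ for all successors $s$ of $t$. Each vertex lies in at most two of the sets $U_t^+$.

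\begin{claim}\label{cl:region}
For each leader $t$, there is a thin forest $F_t$ lying over $U_t^+$, graded with respect to $d_t$, that covers every walk in $H_t$ with both ends in $U_t$.
\end{claim}
\begin{proof}
The \emph{trace} of such a walk is its subsequence of vertices in $U_t$. Obtain $K$ from $H[U_t]$ by adding a \emph{virtual} edge between distinct non-adjacent vertices $u,v$ whenever some walk with trace $(u,v)$ has cost at most $d_t(u,v)+2r$. The interior of this walk lies in $H_s$ for some successor $s$, and $u$ and $v$ both lie in the part at the parent of $s$. So the parts of the region form a tree-partition of $K$.

For a walk $W$ in $K$, let $\ell_K(W)$ be the least cost of a walk in $H_t$ with the same ends and with trace $W$. This is a cost on $K$, and the associated distances are at least $d_t$. The trace of an optimal walk of $H_t$ with ends in $U_t$ is a walk in $K$ of no greater cost. So it suffices to cover the walks of $K$.

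Every non-empty part of the region meets $X_t$. By induction, there is a thin graded forest that covers all walks of $K-X_t$. Add the tight paths defining $X_t$, and the stars of $K$. The resulting forest $F$ is thin and satisfies \eqref{eq:graded} for $d_t$. Given a walk in $K$, follow it until it first meets one of the tight paths, skip to its last vertex on that path, and repeat. This divides the walk into boundedly many pieces. Each piece is a single edge, or avoids $X_t$, or has both ends on one tight path. So $F$ covers every walk of $K$.

We remove the virtual edges by grafting. Let $y$ be a child of $x$ in $F$ such that $u=\pi x$ and $v=\pi y$ are joined by a virtual edge. The walk defining this edge has the form $u,u',\dots,v',v$, with $u',v'\in B_s$ for a successor $s$, and
\[
\ell(uu')+d_s(u',v')+\ell(v'v)\leq d_t(u,v)+2r.
\]
Hang from $x$ a copy of the fixed tight $(u',v')$-path of $H_s$, shifting its heights to start at $h(x)+\ell(uu')$. Its last vertex $z$ satisfies $h(y)-h(z)\gtrsim\ell(v'v)$, which gives \eqref{eq:graft} for $d_t$. Let $E_x$ consist of $x$ and all the paths hung from it. This tree is graded with respect to $d_t$. For all other children $y$ of $x$, take $z=x$.

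Grafting now gives $F_t$. The paths added in $H_s$ lie over $X_s\subseteq U_s$. There is at most one of them for each edge of $F$ with both ends over the part at the parent of $s$. So $F_t$ is thin.
\end{proof}

The leaders form a rooted tree under the successor relation. We apply Lemma~\ref{lem:chain} to this tree, with $V_t=B_t$. For a successor $s$ of $t$, a \emph{descent} from $u\in B_t$ to $v\in B_s$ is a $(u,v)$-walk in $H_t$ whose penultimate vertex lies in $U_t$. Let the cost of a chain be the least value of $\ell$ on a concatenation of descents between its consecutive terms, or $\infty$ if there is none. This satisfies \eqref{eq:cost}, and $D\geq d$. Let $F^*$ be the layered forest given by the lemma.

We use grafting to turn $F^*$ into a graded forest over $H$. Let $x\in V(F^*)$ lie over $u\in B_t$, and let $J_t$ be obtained from $F_t$ by Lemma~\ref{lem:hub}. Let $E_x$ be a copy of a shortest-path tree of $J_t$ rooted at $\hat u$, where the height of a vertex is $h(x)$ plus its distance from $\hat u$. This tree is graded by Lemma~\ref{lem:hub}(b).

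Let $y$ be a child of $x$, lying over $v$, and let $v'$ be the penultimate vertex of a cheapest descent from $u$ to $v$. Then
\[
h(y)-h(x)\gtrsim D(u,v)\geq d_t(u,v')+\ell(v'v).
\]
By Lemma~\ref{lem:hub}(c), the hub $z$ over $v'$ in $E_x$ satisfies $h(z)-h(x)\lesssim d_t(u,v')$. So \eqref{eq:graft} holds, and we may graft. For each leader $t$, we have used boundedly many thin trees, all lying over $U_t^+$. So the grafted forest is thin. Add all the forests $F_t$, and the stars of $H$. The result is a thin graded forest.

Let $W$ be a walk in $H$, and let $t$ be the deepest leader such that $W$ lies in $H_t$. Then $W$ meets $U_t$, and $F_t$ covers the part of $W$ between its first and last visits to $U_t$. By symmetry, it remains to cover the part up to the first visit, which we may assume is non-trivial.

Suppose that $W$ starts in $U_{s_p}$, where $t=s_0,s_1,\dots,s_p$ are successive leaders. For $1\leq i\leq p$, let $z_i\in B_{s_i}$ be the last vertex of $W$ before it first leaves $H_{s_i}$. The part of $W$ up to $z_p$ is covered by $F_{s_p}$. For $1\leq i<p$, the part from $z_{i+1}$ to $z_i$ is the reverse of a descent. So the links of $F^*$ cover the whole part from $z_p$ to $z_1$. A single edge then leads from $z_1$ to $U_t$. Hence $W$ is covered.
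\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twpos}]
Let $\phi$ be an $(L,C)$-quasi-isometry from $G$ to a graph $H_0$, and let $(A_t:t\in V(T))$ be a tree-decomposition of $H_0$ of width at most $k$. Define a graph $H$ on the pairs $(t,u)$ with $u\in A_t$. Join $(t,u)$ to $(t,v)$ if $uv\in E(H_0)$, and join $(t,u)$ to $(t',u)$ if $tt'\in E(T)$. Then $H$ has a tree-partition of width at most $k+1$. Every walk in $H_0$ lifts to $H$, with any prescribed lifts of its ends, by inserting steps that change only the first coordinate.

Put $r=L(2L+3C)$. For a vertex $x=(t,u)$ of $H$, let
\[
Z(x)=\{z\in V(G):\dist_{H_0}(\phi(z),u)\leq L+C\}.
\]
This set is non-empty and has diameter at most $r$ in $G$. For a walk $x_0,\dots,x_p$ in $H$, define
\[
\ell(x_0,\dots,x_p)=\min\Big\{\sum_{i=1}^p\dist_G(z_{i-1},z_i):z_i\in Z(x_i)\text{ for all }i\Big\}.
\]
This is a cost on $H$, and every one-edge walk has cost at most $2r$.

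For each $z\in V(G)$, choose a vertex $\psi(z)$ of $H$ with second coordinate $\phi(z)$. We claim that
\begin{equation}\label{eq:psi}
\dist_G(z,z')-2r\leq d(\psi(z),\psi(z'))\leq\dist_G(z,z').
\end{equation}
The first inequality holds because $z\in Z(\psi(z))$ and $z'\in Z(\psi(z'))$. For the second, take a shortest $(z,z')$-path in $G$. Join the images of consecutive vertices by paths of length at most $L+C$ in $H_0$, and lift the resulting walk to $H$. The vertices of the shortest path, suitably repeated, witness the bound. In the same way, every vertex of $H$ is joined to some $\psi(z)$ by a walk of cost $0$.

Apply Lemmas~\ref{lem:cover} and~\ref{lem:hub} to obtain a weighted graph $J$. By \eqref{eq:psi}, the map sending $z$ to the hub over $\psi(z)$ is a $(1,cr)$-quasi-isometry from $G$ to $J$, for some bounded $c$. The tree-partition of $H$ pulls back to a tree-partition of $J$ of bounded width, so $J$ has bounded treewidth.

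By Lemma~\ref{lem:hub}(a) and (c), the distance between the ends of any edge of $J$ is at most a bounded multiple of $r$. Lower the weight of each edge to this distance, which changes no distances. Replace each edge of positive weight by a path of that length, and contract the edges of weight $0$. The resulting unweighted graph has bounded treewidth, and each subdivision vertex is within a bounded multiple of $r$ of an old vertex. Since $r\leq3L(L+C)$, the theorem follows.
\end{proof}

\section{Conclusion}

We record two further consequences of the planar construction. First, Georgakopoulos's question has a negative answer even if the additive constant may depend on the graph, as in the formulation in~\cite{GV}.

\begin{cor}
For every $\epsilon>0$, there is a locally finite graph that is $(1+\epsilon,1)$-quasi-isometric to a planar graph, but is not $(1,C)$-quasi-isometric to a weighted $K_t$-minor-free graph for any $C$ and $t$.
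\end{cor}

\begin{proof}
Let $G_i$ be the graph constructed for Theorem~\ref{thm:planar} with $t=C=i$, taking $M$ sufficiently large. Join a source of $G_i$ to a source of $G_{i+1}$ by an edge, for every $i$. Contracting the new edges at the switches is still a $(1+\epsilon,1)$-quasi-isometry to a planar graph.

Distances within $G_i$ are unchanged. The proof of Lemma~\ref{lem:switch} uses the density of the image of $\phi$ only to produce a vertex $z$ as in Claim~\ref{cl:track}. If this $z$ lies outside $G_i$, then it is within $5C$ of the attachment vertex of $G_i$, which satisfies the same inequality. So that proof applies to $G_i$ for every $i\geq C$, and the target has a $K_i$ minor for all such $i$.
\end{proof}

Second, the graphs $G$ in Theorem~\ref{thm:planar} are string graphs. To see this, draw $H$ in the plane and represent each vertex of $G$ by a curve tracing its incident half-edges. The two copies of a switch then meet at that switch. Davies~\cite{Davies} and Chang, Conroy, Tan, and Zheng~\cite{CCTZ} proved that string graphs are quasi-isometric to planar graphs. Multiplicative distortion is therefore necessary in their theorems.

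We have not tried to optimise the constant $130$ in Theorem~\ref{thm:twneg}. Our results do not decide Conjecture~\ref{conj:class} for the graphs of treewidth at most $k$ when $2\leq k\leq129$, and the case $k=2$ is of particular interest. It would also be interesting to know how much the treewidth must grow in Theorem~\ref{thm:twpos}.

\end{document}
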